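\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\calC}{\mathcal C}
\newcommand{\omin}{\omega_{\min}}
\newcommand{\omax}{\omega_{\max}}
\newcommand{\blk}[1]{\|#1\|_{\rm block}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pen}{{\rm Pen}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Var}{{\rm Var}}

\begin{document}

\title{\bf Sparse additive model with dependent covariates:\\ exact minimax rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the minimax rate of estimation in the high-dimensional sparse additive model when the covariates are dependent and satisfy only a population restricted isometry condition. If $s$ of the $p$ components are present and lie in a Besov ball with smoothness $r$ and integrability $\nu$, the squared risk based on $n$ observations is of the exact order
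$$
\frac{s\log(ep/s)}{n}+s\,n^{-\frac{2r}{2r+1}}+s\Big(\frac{s\log(ep/s)}{n}\Big)^{2r+1-2/\nu}
$$
whenever the first two terms are at most one. Those two terms form the classical rate. The third does not depend on the noise level and can exceed them by a power of $n$. We also show that it disappears under a fourth moment condition, which holds for well-conditioned Gaussian copulas. Both rates are attained in polynomial time, with no logarithmic loss, by block LASSO estimators.
\end{abstract}

\noindent\textit{Keywords}: additive model, dependent design, block LASSO, minimax optimality

\noindent\textit{AMS subject classification}: 62G08, 62J07, 62C20

\section{Introduction}

Regression on many covariates is feasible only if the regression function has some structure. The additive model \cite{stone} provides such a structure without prescribing the shape of any single effect. Its sparse version, in which only $s$ of the $p$ effects are present, has become a basic model of high-dimensional nonparametric statistics (see, e.g., \cite{ravi,meier,ky,rwy,ss,yz}). For components of smoothness $r$, the accepted benchmark for the squared risk is
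\begin{equation}\label{classical}
\frac{s\log(ep/s)}{n}+s\,n^{-2r/(2r+1)}.
\end{equation}

Raskutti {\it et al.} \cite{rwy} established this rate for independent covariates and kernel classes, with $\log p$ in the upper bound, and left open whether it changes when the covariates are correlated. The results available for dependent covariates combine a population eigenvalue condition with some further restriction. Koltchinskii and Yuan \cite{ky} assume that the whole regression function is bounded, which changes the problem when $s$ is large \cite{rwy}. Meier {\it et al.} \cite{meier}, Suzuki and Sugiyama \cite{ss} and Tan and Zhang \cite{tz} limit the growth of $s$. For $p$ polynomial in $n$, the condition of \cite{tz} requires $s\ll n^{r/(2r+1)}$ for Sobolev components and $s\ll n^{1/6}$ for components of bounded variation. In the latter case, (\ref{classical}) tends to zero up to $s\asymp n^{2/3}$.

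Yao and Zhang \cite{yaoz} obtained adaptation to Sobolev smoothness by a multi-resolution group LASSO, under a condition on the sample size. Abramovich \cite{abr} treated Besov classes, in classification, up to logarithmic factors. Sadhanala and Tibshirani \cite{st} and, recently, Ferrere {\it et al.} \cite{fgl} studied a growing number of components under two-sided bounds on the joint density. The authors of \cite{fgl} name these bounds, the growth conditions and the absence of sparsity as the limitations of their theory. Thus, to our knowledge, it has been unknown whether a population eigenvalue condition alone implies (\ref{classical}) and, if not, what the correct rate is.

We answer both questions. The rate (\ref{classical}) is false in general, and the minimax risk over well-conditioned designs contains the additional term
\begin{equation}\label{third}
s\,\big(s\log(ep/s)/n\big)^{2r+1-2/\nu}.
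\end{equation}
For components of bounded variation, this term dominates as soon as $s\gg n^{1/3}$, and it rules out consistency at $s\asymp\sqrt n$. In very high dimension it rules out consistency even for Sobolev and Lipschitz components, at values of $s$ and $p$ for which (\ref{classical}) tends to zero. Its source is dependence of higher order: the components can cancel each other outside a rare event without spoiling any covariance. Accordingly, we show that a fourth moment condition on the design restores (\ref{classical}) over the whole range of consistency.

The upper bounds rest on the idea of the block LASSO, which Klopp and Pensky \cite{kp} introduced for the varying coefficient model. One expands the unknown functions in a basis and penalizes the Euclidean norms of artificial blocks of coefficients. As in block thresholding \cite{cai}, the price of the search is then paid once per block and not once per coefficient. In \cite{kp} the blocks are fixed and have length $\log n$, which leaves a logarithmic factor for spatially inhomogeneous functions. We allow every subset of a resolution level to be a block, and this removes the factor. We also adopt from \cite{kp} a restricted isometry condition stated in expectation. Unlike \cite{kp}, we never transfer it to the sample Gram matrix. Instead, we apply the block LASSO repeatedly to fresh portions of the data.

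Sections 1.1 and 1.2 describe the model and its linear form, and Section 2 lists the assumptions. Section 3 constructs the estimators and states the lower and the upper bounds. Examples are given in Section 4 and proofs in Section 5.

\subsection{Formulation of the problem}

We observe $n\ge4$ independent copies $(X_i,Y_i)$ of the pair $(X,Y)$, where
\begin{equation}\label{model}
Y=\mu+\sum_{j=1}^p f_j(X^{(j)})+\sigma\xi,\qquad \int_0^1f_j(x)\,dx=0 .
\end{equation}
The vector $X\in[0,1]^p$ has an unknown distribution, which we call the design. The noise $\xi$ is independent of $X$, the level $\sigma>0$ is known, and $\mu\in\RR$ is arbitrary. We estimate $f=(f_1,\dots,f_p)$ under the loss $\|\hat f-f\|^2=\sum_j\int_0^1(\hat f_j-f_j)^2$.

Let $\{1\}\cup\{\psi_{lk}:l\ge0,\ 0\le k<2^l\}$ be an orthonormal wavelet basis of $L_2([0,1])$, and write $f_j=\sum_{l,k}a_{jlk}\psi_{lk}$. We identify $f$ with the array $a=(a_{jlk})$, so that the loss is the squared Euclidean distance between arrays.

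\subsection{Reduction to a linear model}

To remove the intercept, we split the observations into pairs. For $i\le n/2$, put
$$
Z_i=\frac{Y_{2i}-Y_{2i-1}}{\sqrt2},\qquad \zeta_i=\frac{\xi_{2i}-\xi_{2i-1}}{\sqrt2},\qquad
\Psi_{ij}=\Big(\frac{\psi_{lk}(X_{2i}^{(j)})-\psi_{lk}(X_{2i-1}^{(j)})}{\sqrt2}\Big)_{l,k},
$$
and $\Psi_i=(\Psi_{i1},\dots,\Psi_{ip})$. Then
\begin{equation}\label{linear}
Z_i=\ip{\Psi_i}{a}+\sigma\zeta_i .
\end{equation}
Let $\Omega=\EE\,\Psi_1\Psi_1^T$. If an array $h$ represents functions $g_1,\dots,g_p$, then $\ip{h}{\Omega h}=\Var\big(\sum_jg_j(X^{(j)})\big)$.

\section{Assumptions and notations}

\subsection{Notations}

\begin{itemize}
\item $\|\cdot\|$ is the Euclidean or the $L_2([0,1])$ norm, and $\|\cdot\|_\nu$ is the $\ell_\nu$ norm.
\item For an array $h$, $h_j$ is its $j$-th component and $h_J=(h_j)_{j\in J}$.
\item For a single component $x=(x_{lk})$, $x_l\in\RR^{2^l}$ is its $l$-th level and $g_x=\sum x_{lk}\psi_{lk}$.
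\item $\Pi_L$ retains the levels $l<L$. In particular, $\Pi_0=0$.
\item $\Lambda=\log(ep/s)$. Note that $\log(2p)\le s\Lambda$.
\item $r'=r+1/2-1/\nu$ and $r^*=\min(r,r')$, and similarly $r_j'$ and $r_j^*$.
\item $C$ and $c$ are positive constants which may change from line to line and never depend on $n$, $p$ or $s$.
\end{itemize}

\subsection{Assumptions}

\noindent{\bf (A0).} There is a set $S$ of cardinality $s\ge1$ such that $f_j=0$ for $j\notin S$.

\medskip\noindent{\bf (A1).} One has $\psi_{lk}(x)=\psi_{l0}(x-k2^{-l})$, the argument being taken modulo 1. For some $C_\psi\ge1$, the support of $\psi_{l0}$ has measure at most $C_\psi2^{-l}$, and
$$
\sum_k|\psi_{lk}(x)|\le C_\psi2^{l/2},\qquad \sum_I\sup_Ig^2\le C_\psi2^L\|g\|^2
$$
for every $g$ spanned by the levels $l<L$. Here $I$ runs over the dyadic intervals of length $2^{-L}$.

\medskip\noindent{\bf (A2).} Each $X^{(j)}$ has a density bounded by $\bar g$.

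\medskip\noindent{\bf (A3).} For $j\in S$, there are $R_j>0$, $1\le\nu_j\le\infty$ and $\max(1/2,1/\nu_j)\le r_j\le r_{\max}$ such that
$$
\|a_{jl}\|_{\nu_j}\le R_j2^{-lr_j'},\qquad l\ge0 .
$$

\noindent{\bf (A4).} $\EE e^{t\xi}\le e^{t^2/2}$ for all real $t$.

\medskip\noindent{\bf (A5).} For every set $J$ with $|J|\le\aleph$ and all $g_j\in L_2([0,1])$ with zero integrals,
$$
\omin\sum_{j\in J}\|g_j\|^2\le\Var\Big(\sum_{j\in J}g_j(X^{(j)})\Big)\le\omax\sum_{j\in J}\|g_j\|^2 .
$$
We put $\gamma=\omin/\omax>0$.

\medskip\noindent The last assumption is used only in Theorem \ref{th:weak}.

\medskip\noindent{\bf (A6).} Let $g_1,\dots,g_p$ have zero integrals and be bounded by 1. Then $G=\sum_jg_j(X^{(j)})$ and $v=\sum_j\|g_j\|^2$ satisfy $\EE(G-\EE G)^4\le\kappa(v^2+v)$.

\subsection{Discussion of assumptions}

\begin{itemize}
\item {\bf (A1)} holds for periodized wavelets generated by bounded compactly supported functions, such as the Haar and Daubechies bases. Its last inequality follows by expanding $g$ in the scaling functions of level $L$.
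\item For a sufficiently regular basis, {\bf (A3)} describes a ball of the periodic Besov space $B^{r_j}_{\nu_j,\infty}$. It covers Sobolev ($\nu=2$) and H\"older ($\nu=\infty$) functions, and functions of bounded variation ($r=\nu=1$). It implies $r_j^*\ge1/2$.
\item {\bf (A5)} is the additive counterpart of the restricted isometry in expectation of \cite{kp}. It involves only the bivariate marginals of $X$. The compatibility conditions of \cite{meier,tz} are one-sided. The design in Theorem \ref{th:low}(ii) satisfies the left inequality of {\bf (A5)} for every $J$, so that lower bound applies under such conditions as well.
\item {\bf (A6)} is Rosenthal's inequality. Under {\bf (A2)}, it holds for four-wise independent covariates, as one sees by expanding the fourth power. See also Example \ref{ex:gauss}.
\end{itemize}

\section{Estimation strategy and non-asymptotic error bounds}

\subsection{Estimation strategy}

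For an integer $N\ge1$, put $\lambda_i^2=\log(eN/i)$ and $F_N(k)=\sum_{i\le k}\lambda_i^2$. The function $F_N$ is concave and, since $k!\ge(k/e)^k$,
\begin{equation}\label{F}
k\lambda_k^2\le F_N(k)\le k\log(e^2N/k)\le2k\lambda_k^2,\qquad 1\le k\le N .
\end{equation}
We regard each nonempty $B\subseteq\{1,\dots,N\}$ as a block and define, for $x\in\RR^N$,
$$
\blk x=\min\Big\{\sum_B\sqrt{F_N(|B|)}\,\|x^B\|:\ x=\sum_Bx^B,\ {\rm supp}(x^B)\subseteq B\Big\}.
$$
By duality, $\blk x=\max_{v\in K_N}\ip vx$, where
$$
K_N=\{v\in\RR^N:\ \|v_B\|^2\le F_N(|B|)\ \mbox{ for all }B\}.
$$
After $|x|$ is sorted, this maximum is a convex problem with $O(N)$ constraints, so it is computable in polynomial time. Norms of this type were studied by Obozinski and Bach \cite{ob}. The weights are those of model selection \cite{bm} and of Slope \cite{slope,blt}.

For a component $x=(x_l)_{l<L}$, we set $\blk x=\sum_l\blk{x_l}$. Its dual ball is $K=\prod_{l<L}K_{2^l}$.

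The {\it stagewise block LASSO} is defined as follows. Let
$$
q=s+\lceil4s/\gamma^2\rceil,\qquad T=\lfloor\sqrt n/2\rfloor,\qquad m_t=\lfloor n/(4t^2)\rfloor,\qquad C_0^2=12\,\bar g\,C_\psi .
$$
Form disjoint batches of $m_T,\dots,m_1$ pairs, which is possible since $\sum m_t<n/2$. Start from $z=0$ and use the batches in this order. For a batch of size $m$, put
\begin{equation}\label{L}
L=\Big\lfloor\log_2\frac{c_0\,m}{s\Lambda+\log(2pm)}\Big\rfloor_+,\qquad \tau=\frac{8C_0\sigma}{\omax\sqrt m}.
\end{equation}
The constant $c_0\le1$ depends only on $C_\psi$, $\omin$, $\omax$ and is chosen in Lemma \ref{lem:design}. Let $L'=L$, and let $\calC$ be the space of all components with levels $l<L'$. Compute
\begin{align}
u&=\Pi_{L'}\Big[z+\frac1{m\,\omax}\sum_{i\in{\rm batch}}\Psi_i\big(Z_i-\ip{\Psi_i}z\big)\Big],\label{grad}\\
v_j&=\arg\min_{x\in\calC}\Big\{\tfrac12\|u_j-x\|^2+\tau\blk x\Big\},\qquad j=1,\dots,p.\label{prox}
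\end{align}
The new $z$ is obtained from $v$ by retaining the $\min(q,p)$ components of largest Euclidean norm. The estimator $\hat f$ is the final $z$. Retaining more than $s$ components is a device of iterative hard thresholding \cite{jtk}, and growing batches are customary in stochastic approximation \cite{anw,jkt}.

If all components have the same known parameters $(r,\nu,R)$ with $\nu>2$, we also consider a {\it constrained version}. It keeps (\ref{L})--(\ref{prox}), but uses
\begin{equation}\label{constr}
L'=\Big\lfloor\log_2\frac{c_0\,m}{s+\log(2pm)}\Big\rfloor_+,\qquad
\calC=\Big\{(x_l)_{l<L'}:\sum_{L\le l<L'}2^{l/2}\|x_l\|_\infty\le\beta\Big\},
\end{equation}
where $\beta=R\sum_{l\ge L}2^{-l(r-1/\nu)}$. In the unconstrained version we put $\beta=0$.

\subsection{Lower bounds for the risk}

Denote the classical rate by
$$
\Delta_0(\sigma)=\frac{\sigma^2s\Lambda}n+\sum_{j\in S}R_j^{\frac2{2r_j+1}}\Big(\frac{\sigma^2}n\Big)^{\frac{2r_j}{2r_j+1}} .
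$$
Let $\mathcal F$ be the class of all $(\mu,f)$ which satisfy {\bf (A0)} and {\bf (A3)} with common parameters $(r,\nu,R)$.

\begin{theorem}\label{th:low}
Let {\bf (A1)} hold and $s\Lambda\le n$.

{\rm(i)} Let $\xi$ be standard Gaussian. For every design satisfying {\bf (A5)} with $\aleph\ge s$,
$$
\inf_{\tilde f}\sup_{\mathcal F}\PP\big(\|\tilde f-f\|^2\ge c\,\Delta_0(\sigma)\big)\ge1/4,
$$
where $c$ depends only on $r$, $R$, $\sigma$ and $\omax$.

{\rm(ii)} Let $s\ge4$ and let $M\ge1$ be an integer. There is a design with uniform marginals, satisfying {\bf (A5)} with $\omin=1/2$, $\omax=4$ and $\aleph=Ms$, such that, for any noise distribution and any $\sigma\ge0$,
$$
\inf_{\tilde f}\sup_{\mathcal F}\PP\Big(\|\tilde f-f\|^2\ge c\,R^2s\,(s\Lambda/n)^{2r'}\Big)\ge1/4 .
$$
Here $c$ depends only on $M$, $r$ and $C_\psi$.
\end{theorem}

Part (i) is of a known kind \cite{rwy} and is included for completeness. Part (ii) is the new one. Its design depends only on $p$, $s$ and $M$, and the bound holds even if the design is known.

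\subsection{Adaptive estimation and upper bounds for the risk}

The following lemma expresses the gain from the blocks. What remains of the noise in one component, after the penalty has acted, is of the size of a single coordinate, however many levels are used. Put
$$
\pen(h)=\sum_{j=1}^p\blk{h_j}+\big\|(\|h_1\|,\dots,\|h_p\|)\big\|_{\rm block}.
$$

\begin{lemma}\label{lem:noise}
Let {\bf (A1)} and {\bf (A2)} hold, and let $L=0$ or $2^L\le m/\log(2pm)$. Let $\varepsilon_1,\dots,\varepsilon_m$ satisfy {\bf (A4)} and be independent of each other and of the covariates. Put $w=m^{-1}\sum_{i\le m}\varepsilon_i\Pi_L\Psi_i$. Then, for $1\le k\le p$,
$$
\EE\max_{|J|\le k}\sum_{j\in J}\dist^2\Big(w_j,\frac{4C_0}{\sqrt m}K\Big)\le\frac{Ck\log(ep/k)}m,\qquad
\EE\sup_{\pen(h)\le1}\ip wh\le\frac C{\sqrt m},
$$
where $C$ depends only on $\bar g$ and $C_\psi$.
\end{lemma}

\begin{theorem}\label{th:up}
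Let {\bf (A0)}--{\bf (A5)} hold with $\aleph\ge13s/\gamma^2$.

{\rm(i)} The stagewise block LASSO satisfies
$$
\EE\|\hat f-f\|^2\le C\Big[\Delta_0(\sigma)+\sum_{j\in S}R_j^2\Big(\frac{s\Lambda+\log n}n\Big)^{2r_j^*}\Big].
$$

{\rm(ii)} If $(\mu,f)\in\mathcal F$ with $\nu>2$, its constrained version satisfies
$$
\EE\|\hat f-f\|^2\le C\Big[\Delta_0(\sigma)+R^2s\Big(\frac{s\Lambda+\log n}n\Big)^{2r'}+R^2s\Big(\frac{s+\log(2pn)}n\Big)^{2r}\Big].
$$
The constant $C$ depends only on $C_\psi$, $\bar g$, $\omin$, $\omax$, $r_{\max}$ and, in {\rm(ii)}, on $r-1/\nu$.
\end{theorem}

The theorem requires no relation between $n$, $p$ and $s$. The estimator in (i) does not use $r_j$, $\nu_j$ or $R_j$. Together, Theorems \ref{th:low} and \ref{th:up} give our main result.

\begin{corollary}\label{cor}
Fix $1\le\nu\le\infty$, $r\ge\max(1/2,1/\nu)$, $R>0$, $\sigma>0$, $\bar g\ge1$, $\omin\le1/2$, $\omax\ge4$ and an integer $M\ge13/\gamma^2$. Let $\mathcal P$ be the set of designs satisfying {\bf (A2)} and {\bf (A5)} with $\aleph=Ms$, and let $\xi$ be standard Gaussian. Then, uniformly over all $n,p,s$ with $s\Lambda\le n$ and $s\le n^{2r/(2r+1)}$,
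$$
\inf_{\tilde f}\ \sup_{\mathcal P}\ \sup_{\mathcal F}\ \EE\|\tilde f-f\|^2\ \asymp\ \frac{s\Lambda}n+s\,n^{-\frac{2r}{2r+1}}+s\Big(\frac{s\Lambda}n\Big)^{2r+1-2/\nu}.
$$
For $\nu\le2$, this rate is attained by an estimator which does not depend on $r$, $\nu$ or $R$.
\end{corollary}

The two conditions on $s$ say only that each term of (\ref{classical}) is at most one.

\subsection{Adaptive estimation under a fourth moment condition}

Under {\bf (A6)}, a single block LASSO problem suffices, and it does not involve $s$. Given $b>0$, put
$$
m=\lfloor n/2\rfloor,\qquad L=\Big\lfloor\log_2\frac m{\log(2pm)}\Big\rfloor_+,\qquad\bar\sigma=\sigma+b,\qquad\tau=\frac{A\bar\sigma}{\sqrt m}.
$$
Let $\check f$ have coefficients
\begin{equation}\label{convex}
\check a\in\arg\min_z\Big\{\frac1m\sum_{i=1}^m\big(Z_i-\ip{\Psi_i}z\big)^2+2\tau\,\pen(z):\ z=\Pi_Lz,\ \max_j\|g_{z_j}\|_\infty\le b\Big\}.
\end{equation}

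\begin{theorem}\label{th:weak}
Let {\bf (A0)}--{\bf (A6)} hold with $\aleph=p$. Suppose that each $j\in S$ satisfies one of two conditions:
\begin{itemize}
\item[\rm(a)] $r_j>1/\nu_j$ and $C_\psi R_j/(1-2^{1/\nu_j-r_j})\le b$;
\item[\rm(b)] the basis is the Haar basis, $r_j=\nu_j=1$, and $f_j$ has total variation at most $R_j\le b$.
\end{itemize}
For every $\delta\in(0,1)$, there are $A$, $C$ and $c$, depending only on $\delta$, $C_\psi$, $\bar g$, $\omin$, $\omax$, $\kappa$ and $r_{\max}$, such that $\Delta_0(\bar\sigma)\le c\,\bar\sigma^2$ implies
$$
\PP\big(\|\check f-f\|^2\le C\Delta_0(\bar\sigma)\big)\ge1-\delta .
$$
\end{theorem}

By Theorem \ref{th:low}(i), this rate is optimal for fixed $\sigma$ and $b$. It is attained without knowledge of the sparsity or the smoothness. Only the individual components are assumed bounded, and their sum may be of order $s$. For the Haar basis the constraint in (\ref{convex}) is polyhedral. If all components satisfy (a), it may be replaced by $C_\psi\sum_l2^{l/2}\|z_{jl}\|_\infty\le b$ with no change in the proof.

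\section{Examples and discussion}

\subsection{Examples}

\begin{example}{\bf Components of bounded variation.}
{\rm Take the Haar basis and $r=\nu=1$. Functions of total variation at most $R$ satisfy {\bf (A3)}, and the test functions in the proof of Theorem \ref{th:low} have total variation at most $4R$. Hence the minimax rate over a total variation ball is
$$
s\,n^{-2/3}+s^2\log(ep/s)/n .
$$
For $p$ polynomial in $n$, the classical rate is valid if and only if $s\Lambda=O(n^{1/3})$. Consistent estimation is possible if and only if $s^2\Lambda=o(n)$.}
\end{example}

\begin{example}{\bf Smoother components.}
{\rm Let $p$ be polynomial in $n$ and ignore logarithms. For every $\nu<2$, the term (\ref{third}) dominates once $s$ exceeds $n^{1-r/(r'(2r+1))}$, which is a smaller power than $n^{2r/(2r+1)}$. For $\nu\ge2$, it matters when $p$ is very large. If $r=1$, $\nu=2$ and $s\asymp\Lambda\asymp n^{2/5}$, then (\ref{classical}) is of order $n^{-1/5}$. If $r=1$, $\nu=\infty$, $s\asymp n^{3/5}$ and $\Lambda\asymp n^{1/5}$, it is of order $n^{-1/15}$. In both cases the minimax risk is of order one.}
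\end{example}

\begin{example}{\bf Pairwise independent covariates.}
{\rm The following construction adapts the Dirac comb of compressed sensing \cite{crt}. Let $d$ be a prime, $s=p=d+1$ and $n=d^2$. Choose a nonzero vector $v_j$ on each of the $d+1$ lines through the origin of $\mathbb F_d^2$. Let $U$ be uniform on $\mathbb F_d^2$, let $V_j$ be uniform on $[0,1]$, all independent, and put
$$
X^{(j)}=\big((v_j^TU\bmod d)+V_j\big)/d .
$$
These covariates are uniform and pairwise independent, so $\omin=\omax=1$. Take $f_j=\mathbf 1_{[0,1/d)}-1/d$ and $\mu=1/d$. Each $U\ne0$ is orthogonal to exactly one $v_j$, so the regression function equals $d\,\mathbf 1\{U=0\}$. With probability $(1-1/n)^n\ge1/4$, the data coincide with those generated by the zero function, while $\|f\|^2=1-d^{-2}$. The risk over components of total variation one is therefore bounded away from zero. Under four-wise independence, Theorem \ref{th:weak} gives the rate $n^{-1/6}$ for the same class.}
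\end{example}

\begin{example}\label{ex:gauss}{\bf Gaussian copula.}
{\rm Let $X$ have uniform marginals and a Gaussian copula whose correlation matrix has its spectrum in $[\omin,\omax]$. The Hadamard powers of this matrix have spectra in the same interval. Hence the Hermite expansion gives {\bf (A5)} with $\aleph=p$, as observed in \cite{gz}.

Write $\omega=\omax\ge1$. By Theorem 1 of \cite{cdp}, $\EE\prod_j\varphi_j(X^{(j)})\le\prod_j(\int\varphi_j^\omega)^{1/\omega}$ for nonnegative $\varphi_j$. In the notation of {\bf (A6)}, this yields $\EE e^{tG}\le e^{\omega t^2v}$ for $|t|\le1/\omega$. With $t^{-2}=\omega^2+\omega v$, we obtain
$$
t^4\,\EE G^4/24\le\EE\cosh(tG)-1\le2\omega t^2v .
$$
Thus {\bf (A6)} holds with $\kappa=48\omega^3$, and Theorem \ref{th:weak} applies.}
\end{example}

\subsection{Discussion}

The question raised in \cite{rwy} thus has a two-part answer. Correlation of the Gaussian kind, with bounded spectrum, does not change the minimax rate. However, eigenvalue conditions alone do not guarantee that rate, and Corollary \ref{cor} gives the exact price. In particular, growth conditions on $s$ such as those in \cite{meier,ss,tz} cannot simply be dropped.

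Some matters are not settled here. The stagewise estimator uses $s$ and the constants of the design class, and for $\nu>2$ the sharp third term is attained only with known smoothness. Both upper bounds use the upper inequality in {\bf (A5)}. Finally, narrower classes of designs may have other rates. If {\bf (A5)} is required with $\aleph=p$, one can apply Theorem \ref{th:low}(ii) with $p=s$ and append independent covariates. This gives the lower bound $s(s/n)^{2r'}$, which matches (\ref{third}) up to the factor $\Lambda^{2r'}$. We do not know the exact rate over pairwise independent designs.

\section{Proofs}

We use one elementary inequality several times. If $V_j\ge0$ and $\EE e^{V_j}\le A_0$ for $j=1,\dots,p$, then
\begin{equation}\label{top}
\EE\max_{|J|\le k}\sum_{j\in J}V_j\le k\log(A_0p/k),\qquad1\le k\le p .
\end{equation}
Indeed, for $|J|=k$, convexity gives $\exp(k^{-1}\sum_JV_j)\le k^{-1}\sum_{j\le p}e^{V_j}$. It remains to take logarithms and apply Jensen's inequality. No independence is needed.

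\subsection{Proofs of the lower bounds for the risk}

\noindent{\bf Proof of Theorem \ref{th:low}(i).} We use the following consequence of Theorem 2.5 of \cite{tsy}. Suppose that $f^0,\dots,f^N$, $N\ge2$, are at mutual distances at least $2\varrho$, and that their Kullback--Leibler divergences from $f^0$ are at most $0.01\log N$. Then every estimator has error at least $\varrho$ with probability at least $1/4$ under one of them.

Take $f^0=0$, and choose each intercept so that the regression function has zero mean. By {\bf (A5)}, the divergence of $f$ from $f^0$ is at most $n\,\omax\|f\|^2/(2\sigma^2)$.

Let $l\ge3$ be the smallest integer with $2^l\ge n^{1/(2r+1)}$. Give the $s2^l$ coefficients of level $l$ of the first $s$ components the values $0$ or $c_1n^{-1/2}$. For small $c_1$, these functions satisfy {\bf (A3)}. The Varshamov--Gilbert lemma provides $N\ge2^{s2^l/8}$ of them which, together with $f^0$, have mutual squared distances at least $c_1^2s2^l/(8n)$. The condition on divergences holds for small $c_1$. This gives the second term of $\Delta_0$.

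If $p<8s$, the first term is at most a constant times the second. If $p\ge8s$, there are $N$ subsets of size $s$ with mutual Hamming distances at least $s/2$ and $\log N\ge(s/8)\log(1+p/(2s))$, by the sparse Varshamov--Gilbert lemma \cite{rh}. On each subset put $f_j=c_1\sqrt{\Lambda/n}\,\psi_{00}$. The same argument gives the first term. \hfill$\Box$

\medskip\noindent{\bf Proof of Theorem \ref{th:low}(ii).} Let $s_0\ge4$ be the largest even number not exceeding $s$. Put $N=\lfloor p/s_0\rfloor$ and $D=2M$. Form $N$ disjoint groups $G_1,\dots,G_N$ of $s_0$ covariates each. Any remaining covariates are uniform and independent of everything else. Addition on $[0,1]$ is modulo 1.

\smallskip{\it The design.} With probability $1-1/s_0$, an observation is {\it ordinary}. In this case every group is split into pairs by a uniformly random perfect matching, and each pair receives the values $(U,U+1/2)$, with an independent uniform $U$ for each pair.

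With probability $1/s_0$, the observation is {\it exceptional}. In this case we draw independent uniform variables $U_1,\dots,U_D$. Each group independently draws a uniform label $(d,\epsilon)\in\{1,\dots,D\}\times\{0,1\}$, and all its covariates equal $U_d+\epsilon/2$.

All marginals are uniform. To verify {\bf (A5)}, it is enough to consider the grouped covariates. Write $g_j=e_j+o_j$, where $e_j(x+1/2)=e_j(x)$ and $o_j(x+1/2)=-o_j(x)$. Functions of these two types are orthogonal. For distinct $j,j'$ in one group, the covariance of $g_j(X^{(j)})$ and $g_{j'}(X^{(j')})$ is
$$
\frac{1-1/s_0}{s_0-1}\big(\ip{e_j}{e_{j'}}-\ip{o_j}{o_{j'}}\big)+\frac1{s_0}\big(\ip{e_j}{e_{j'}}+\ip{o_j}{o_{j'}}\big)=\frac2{s_0}\ip{e_j}{e_{j'}} .
$$
For $j,j'$ in different groups, it is $\ip{e_j}{e_{j'}}/(s_0D)$. Hence the variance of the sum equals
$$
\sum_j\|o_j\|^2+\Big(1-\frac2{s_0}\Big)\sum_j\|e_j\|^2+\frac{2-1/D}{s_0}\sum_{t=1}^N\Big\|\sum_{j\in G_t}e_j\Big\|^2+\frac1{s_0D}\Big\|\sum_je_j\Big\|^2 .
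$$
This is always at least $\frac12\sum\|g_j\|^2$. If at most $Ms\le s_0D$ of the functions are nonzero, the Cauchy--Schwarz inequality bounds it by $4\sum\|g_j\|^2$.

\smallskip{\it The test functions.} For $l\ge1$, let $g=\psi_{l0}-\psi_{l,2^{l-1}}$ and $\alpha=R2^{-lr'}/2$. By {\bf (A1)}, $g(x+1/2)=-g(x)$, and the support of $g$ has measure at most $2C_\psi2^{-l}$. For each $t\le N$ and each common choice of sign, put $f_j=\pm\alpha g$ for all $j\in G_t$, $f_j=0$ otherwise, and $\mu=0$. These $2N$ hypotheses belong to $\mathcal F$, and their mutual squared distances are at least $4s_0\alpha^2$.

\smallskip{\it The testing error.} At an ordinary observation, all $2N$ regression functions vanish, because the two members of each pair cancel. At an exceptional one, each of them equals $\pm\alpha s_0g(U_d)$ for some $d$. Let $V_i$ be the number of distinct values which they take at $X_i$. The variables $V_i$ are independent, and
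$$
\EE V_i\le1+4C_\psi D2^{-l}/s_0 .
$$
Given the covariates, the hypotheses fall into at most $\prod_iV_i$ classes, and within a class the responses have the same distribution. The probabilities of correct identification therefore sum to at most one over each class. So the average probability of correct identification is at most
$$
\frac1{2N}\,\EE\prod_{i=1}^nV_i\le\frac1{2N}\exp\big(4C_\psi Dn2^{-l}/s_0\big).
$$
Let $l\ge1$ be the smallest integer with $2^l\ge8C_\psi Dn/(s_0\log(2N))$. Then the last bound is at most $(2N)^{-1/2}<3/4$.

An estimator with squared error below $s_0\alpha^2$ identifies the hypothesis. Hence, under one of the hypotheses, the squared error is at least $s_0R^22^{-2lr'}/4$ with probability at least $1/4$. Finally, $\log(2N)\ge\Lambda/3$ and $s\Lambda\le n$ imply $2^l\le Cn/(s\Lambda)$. \hfill$\Box$

\subsection{Proofs of the upper bounds for the risk}

For a component $x$ with $k_l$ nonzero entries at level $l$, put $Q(x)=\sum_lF_{2^l}(k_l)$. For an array, $Q$ is the sum over its components. Lemmas \ref{lem:norm}--\ref{lem:design} are stated and proved in Section 5.4.

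\medskip\noindent{\bf Proof of Theorem \ref{th:up}.} We treat both versions together. Consider a stage with batch size $m$, and condition on the earlier batches. Let $z$ be its input, $z^+$ its output, and $h=a-z$. Let $\bar a$ be the array obtained by applying Lemma \ref{lem:approx}, with parameters $\tau$ and $L'$, to each $f_j$, $j\in S$. By {\bf (A3)} and the choice of $\beta$, every $\bar a_j$ belongs to $\calC$. From (\ref{linear}) and (\ref{grad}),
\begin{equation}\label{decomp}
u=\bar a+(\Pi_{L'}a-\bar a)-\Pi_{L'}(I-\Omega/\omax)h+\sigma w/\omax+W,
\end{equation}
where
\begin{equation}\label{W}
w=\frac1m\sum_i\zeta_i\Pi_{L'}\Psi_i,\qquad W=\frac1{\omax}\Pi_{L'}\Big(\frac1m\sum_i\Psi_i\ip{\Psi_i}h-\Omega h\Big).
\end{equation}

\smallskip{\it The block LASSO step.} Let $P$ be the map $u_j\mapsto v_j$ in (\ref{prox}). It is a proximal map, so $d=P(x+y)-P(x)$ satisfies $\|d\|^2\le\ip yd$. Consequently,
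\begin{equation}\label{Phi}
\|P(x+y)-P(x)\|^2\le\Phi(y):=\sup_{d\in\calC-\calC}\big(2\ip yd-\|d\|^2\big)\le\|y\|^2 .
\end{equation}
Now let $y\in\tau K/2$ and $d=P(\bar a_j+y)-\bar a_j$. The optimality condition in (\ref{prox}) and inequality (\ref{levels}) give
$$
\|d\|^2\le\ip yd+\tau\big(\blk{\bar a_j}-\blk{\bar a_j+d}\big)\le\Big(\frac12-\frac1{\sqrt2}\Big)\tau\blk d+2\tau\sqrt{Q(\bar a_j)}\,\|d\| .
$$
Thus $\|d\|\le2\tau\sqrt{Q(\bar a_j)}$. We apply this with $y$ equal to the projection of $\sigma w_j/\omax$ onto $\tau K/2$, and handle the other terms of (\ref{decomp}) by (\ref{Phi}).

Let $J_+$ be the set of retained components, and let $J$ be the union of $S$, $J_+$ and the set of nonzero components of $z$. Then $|J|\le2q+s\le\aleph$ and $h$ is supported on $J$. By {\bf (A5)}, $\|((I-\Omega/\omax)h)_J\|\le(1-\gamma)\|h\|$. Minkowski's inequality yields
\begin{equation}\label{step}
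\|(v-\bar a)_J\|\le(1-\gamma)\|h\|+\|a-\bar a\|+2\tau\sqrt{Q(\bar a)}+\sqrt{\Xi_1}+\sqrt{\Xi_2},
\end{equation}
where
$$
\Xi_1=\max_{|J'|\le2q+s}\sum_{j\in J'}\dist^2(\sigma w_j/\omax,\tau K/2),\qquad
\Xi_2=\max_{|J'|\le2q+s}\sum_{j\in J'}\Phi(W_j).
$$
Lemma \ref{lem:noise} with $k=\min(2q+s,p)$ gives $\EE\,\Xi_1\le C\sigma^2s\Lambda/m$. Lemma \ref{lem:design} gives $\EE\,\Xi_2\le(\gamma/8)^2\|h\|^2+C\beta^2s^2\Lambda/m$.

\smallskip{\it The selection step.} If $q\ge p$, nothing is discarded. Otherwise $|J_+\setminus S|\ge q-s$, and every discarded component has norm at most that of every retained one. Since $\bar a$ vanishes outside $S$,
$$
\|v_{S\setminus J_+}\|^2\le\frac s{q-s}\|v_{J_+\setminus S}\|^2\le\frac{\gamma^2}4\|(v-\bar a)_J\|^2 .
$$
In both cases, $\|z^+-\bar a\|\le(1+\gamma/2)\|(v-\bar a)_J\|$.

\smallskip{\it The recursion.} Let $e_t$ be the root mean squared error after the batch of size $m_t$ has been used, and let $e_{T+1}=\|a\|$. Since $(1+\gamma/2)(1-7\gamma/8)\le1-\gamma/4$, the preceding bounds give
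$$
e_t\le(1-\gamma/4)\,e_{t+1}+C\sqrt{E(m_t)},\qquad
E(m)=\|a-\bar a\|^2+\tau^2Q(\bar a)+\frac{\sigma^2s\Lambda}m+\frac{\beta^2s^2\Lambda}m .
$$
Let $\Delta$ be the expression in square brackets in the relevant part of the theorem. By (\ref{L}), $2^{-L}\le C(s\Lambda+\log n)/m$. In the constrained version, $2^{-L'}\le C(s+\log(2pn))/m$ and, because $1+2(r-1/\nu)=2r'$,
$$
\beta^2s^2\Lambda/m\le CR^2s\big((s\Lambda+\log n)/m\big)^{2r'} .
$$
Lemma \ref{lem:approx} now shows that $E(m)\le C(n/m)^\theta\Delta$ with $\theta=2r_{\max}+1$. Moreover, $n/m_t\le8t^2$ and $\|a\|^2\le2\sum_SR_j^2\le2n^\theta\Delta$. Therefore
$$
e_1\le C\sqrt\Delta\,\Big[(1-\gamma/4)^Tn^{\theta/2}+\sum_{t\ge1}(1-\gamma/4)^{t-1}t^\theta\Big]\le C\sqrt\Delta,
$$
since $T=\lfloor\sqrt n/2\rfloor$. \hfill$\Box$

\medskip\noindent{\bf Proof of Corollary \ref{cor}.} The lower bound follows from Theorem \ref{th:low}. For $s<4$ part (ii) is not needed, since $2r'\ge1$ makes the third term at most three times the first.

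For the upper bound, use Theorem \ref{th:up}(i) if $\nu\le2$, when $r^*=r'$, and Theorem \ref{th:up}(ii) if $\nu>2$. The extra terms are absorbed by the inequalities
$$
\Big(\frac{\log n}n\Big)^{2r'}\le\frac{\log n}n\le Cn^{-\frac{2r}{2r+1}},\qquad
\Big(\frac sn\Big)^{2r}\le n^{-\frac{2r}{2r+1}},\qquad
\Big(\frac{\log(2pn)}n\Big)^{2r}\le C\,\frac{\Lambda+\log n}n .
$$
\hfill$\Box$

\medskip\noindent{\bf Proof of Theorem \ref{th:weak}.} We combine localization by convexity \cite{bvg} with a truncated empirical norm, as in \cite{rwy,men}. Let $A\ge1$. Until $A$ is chosen, the constants $C$ do not depend on it.

Let $\bar a$ be given by Lemma \ref{lem:approx} with parameters $\tau$ and $L$. It is feasible in (\ref{convex}). Put
$$
E^2=\|a-\bar a\|^2+\tau^2\big(Q(\bar a)+s\Lambda\big),\qquad\varrho=AE .
$$
For $c\le1$, the hypothesis implies $s\Lambda\le n$, so $\log(2pm)\le\Lambda+2\log n$. Since $R_j\le\bar\sigma$ and $2r_j^*\ge1$, the terms $R_j^22^{-2Lr_j^*}$ sum to at most $C\Delta_0(\bar\sigma)$. Hence $\varrho^2\le CA^4\Delta_0(\bar\sigma)$. We take $c=c(A)$ so small that $\varrho\le\bar\sigma$. Define
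$$
\mathcal H=\big\{h=\Pi_Lh:\ \|h\|\le\varrho,\ \ \tau\,\pen(h)\le\varrho^2,\ \ \max_j\|g_{h_j}\|_\infty\le2b\big\},
$$
and write $H_i=\ip{\Psi_i}h$.

\smallskip{\it Lower bound for the empirical norm.} By {\bf (A6)}, every $h\in\mathcal H$ satisfies
$$
\EE H_1^4\le4\kappa\big(\|h\|^4+4b^2\|h\|^2\big)\le20\kappa\bar\sigma^2\|h\|^2 .
$$
Let $t_0^2=40\kappa\bar\sigma^2/\omin$ and $\varphi(x)=\min(x^2,t_0^2)$. Since $\varphi(x)\ge x^2-x^4/t_0^2$, {\bf (A5)} gives $\EE\varphi(H_1)\ge\omin\|h\|^2/2$. Thus
\begin{equation}\label{iso}
\frac1m\sum_iH_i^2\ge\frac{\omin}2\|h\|^2-\Xi,\qquad
\Xi=\sup_{h\in\mathcal H}\Big(\EE\varphi(H_1)-\frac1m\sum_i\varphi(H_i)\Big)\ge0 .
\end{equation}
The function $\varphi$ is $2t_0$-Lipschitz. Symmetrization, the contraction principle \cite{lt} and Lemma \ref{lem:noise} with Rademacher multipliers give
$$
\EE\,\Xi\le Ct_0\,\varrho^2/(\tau\sqrt m)\le C\varrho^2/A .
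$$

\smallskip{\it Localization.} Suppose that $\check a-\bar a\notin\mathcal H$. Then some point $h\in\mathcal H$ of the segment from $0$ to $\check a-\bar a$ satisfies $\|h\|=\varrho$ or $\tau\,\pen(h)=\varrho^2$. By convexity, the criterion in (\ref{convex}) at $\bar a+h$ is at most its value at $\bar a$. With $\rho_i=\ip{\Psi_i}{a-\bar a}$ and $w=m^{-1}\sum\zeta_i\Pi_L\Psi_i$, this reads
$$
\frac1m\sum_iH_i^2\le2\sigma\ip wh+\frac2m\sum_i\rho_iH_i+2\tau\big(\pen(\bar a)-\pen(\bar a+h)\big).
$$
Apply (\ref{levels}) to each component, and Lemma \ref{lem:norm} with $B=S$ to the vectors of norms of the components. Since $F_p(s)\le2s\Lambda$, we get
$$
\pen(\bar a)-\pen(\bar a+h)\le4\sqrt{Q(\bar a)+s\Lambda}\,\|h\|-\pen(h)/\sqrt2 .
$$
Using $2\rho_iH_i\le H_i^2/2+2\rho_i^2$ and (\ref{iso}), we obtain
$$
\min(\omin/4,1)\,\varrho^2\le\frac{\omin}4\|h\|^2+\tau\,\pen(h)\le\frac\Xi2+2\sigma\sup_{h'\in\mathcal H}\ip w{h'}+\frac2m\sum_i\rho_i^2+8E\varrho .
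$$
All four terms on the right are nonnegative, and each has expectation at most $C\varrho^2/A$. For the second this is Lemma \ref{lem:noise}, and for the third it follows from $\EE\rho_i^2\le\omax E^2$. By Markov's inequality, $\PP(\check a-\bar a\notin\mathcal H)\le C/A$. Choose $A$ so that this is at most $\delta$. On the complementary event, $\|\check a-a\|\le\varrho+E\le2\varrho$. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem:noise}}

The case $L=0$ is trivial. Let $\mathcal G$ be the event that, for every $j$, each dyadic interval of length $2^{-L}$ contains at most $12\bar g\,m2^{-L}$ of the $2m$ observed values of $X^{(j)}$. A binomial variable exceeds $t$ with probability at most $2^{-t}$ if $t$ is at least six times its mean. Since $\bar g\ge1$, this gives $\PP(\mathcal G^c)\le(2pm)^{-7}$.

By {\bf (A1)},
\begin{equation}\label{sup}
\|\Pi_L\Psi_{ij}\|^2\le2C_\psi^22^L .
\end{equation}
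Hence $\EE\|w\|^2\mathbf 1_{\mathcal G^c}\le C/m$. Since $0\in K$ and $\pen(h)\ge\|h\|$, the event $\mathcal G^c$ contributes no more than is claimed to either expectation.

Now condition on covariates in $\mathcal G$. By {\bf (A1)}, $m^{-1}\sum_i\ip{\Psi_{ij}}x^2\le C_0^2\|x\|^2$ for $x=\Pi_Lx$. Thus $y=\sqrt m\,w_j/C_0$ satisfies $\EE e^{\ip xy}\le e^{\|x\|^2/2}$. Integrating this inequality over a Gaussian vector $x$ with covariance $I/2$ on a set $B$ of coordinates gives
$$
\EE\exp(\|y_B\|^2/4)\le2^{|B|/2}.
$$

Let $F(B)=\sum_lF_{2^l}(|B_l|)$, where $B_l$ is the part of $B$ in level $l$. We claim that
\begin{equation}\label{excess}
\dist^2(y,4K)\le\max_B\big(\|y_B\|^2-16F(B)\big).
\end{equation}
Among the vectors $v\in4K$ which have the signs of $y$ and satisfy $|v_i|\le|y_i|$, take one of largest norm. The set function $16F(B)-\|v_B\|^2$ is nonnegative and submodular, so the union $B^*$ of the sets on which it vanishes is again such a set. By maximality, every $i$ with $|v_i|<|y_i|$ belongs to $B^*$. Hence
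$$
\|y-v\|^2\le\|y_{B^*}\|^2-\|v_{B^*}\|^2=\|y_{B^*}\|^2-16F(B^*),
$$
which proves (\ref{excess}).

For $k\ge1$, $F_N(k)$ is at least $\log\binom Nk$ and at least $k+\log N$. Therefore $d_j=\dist(y,4K)$ satisfies
$$
\EE e^{d_j^2/4}\le\prod_{l<L}\Big(1+\sum_{k=1}^{2^l}\binom{2^l}k2^{k/2}e^{-4F_{2^l}(k)}\Big)\le\prod_{l<L}(1+2^{-l})\le e^2 .
$$
The first assertion now follows from (\ref{top}).

For the second, let $U=p^{-1}\sum_je^{d_j^2/4}\ge1$. The $k$-th largest of the $d_j^2$ is at most $4\log(pU/k)\le4U\log(ep/k)$. Thus $(d_1,\dots,d_p)\in2\sqrt U\,K_p$, and
$$
\frac{\sqrt m}{C_0}\ip wh\le4\sum_j\blk{h_j}+\sum_jd_j\|h_j\|\le(4+2\sqrt U)\,\pen(h).
$$
Since $\EE\sqrt U\le e$, the proof is complete. \hfill$\Box$

\subsection{Proofs of supplementary lemmas}

The first lemma replaces the decomposability of the ordinary LASSO penalty. A similar inequality for Slope appears in \cite{blt}.

\begin{lemma}\label{lem:norm}
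Let $x\in\RR^N$ be supported on a set $B$ with $|B|=k$. Let $y,u\in\RR^N$ satisfy $|y_i-x_i|\le u_i$ for $i\in B$ and $|y_i|=u_i$ for $i\notin B$. Then
$$
\blk y-\blk x\ge\blk u/\sqrt2-2\sqrt{F_N(k)}\,\|u\| .
$$
Consequently, for any two components $x$ and $d$ with finitely many levels,
\begin{equation}\label{levels}
\blk{x+d}-\blk x\ge\blk d/\sqrt2-2\sqrt{Q(x)}\,\|d\| .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Let $u_1^*\ge u_2^*\ge\dots$ be the entries of $u$ outside $B$, and put $t=\sum_i\lambda_{k+i}u_i^*$. Choose $v\in K_N$ supported on $B$ with $\ip vx=\blk x$. Extend it by placing $\lambda_{k+i}$, with the sign of $y$, at the position of $u_i^*$. If a set has $k_1$ elements in $B$ and $k_2$ outside, the squared norm of $v$ on it is at most
$$
F_N(k_1)+F_N(k+k_2)-F_N(k)\le F_N(k_1+k_2),
$$
by concavity. So the extended vector lies in $K_N$, and
$$
\blk y\ge\ip vy\ge\blk x-\sqrt{F_N(k)}\,\|u\|+t .
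$$
By (\ref{F}), the $i$-th largest absolute entry of any vector in $K_N$ is at most $\sqrt2\lambda_i$. The $(k+i)$-th largest entry of $u$ is at most $u_i^*$. Hence $\blk u\le\sqrt2\,(\sqrt{F_N(k)}\,\|u\|+t)$, and eliminating $t$ proves the first claim. Summation over levels and the Cauchy--Schwarz inequality give (\ref{levels}). \hfill$\Box$

\begin{lemma}\label{lem:approx}
Let a function $g$ with zero integral satisfy {\bf (A3)} with parameters $(r,\nu,R)$. Let $\tau>0$ and $L\ge0$. By setting some coefficients of $g$ to zero, including all those with $l\ge L$, one can obtain $x$ such that
$$
\|g-g_x\|^2+\tau^2Q(x)\le C\big(R^{\frac2{2r+1}}\tau^{\frac{4r}{2r+1}}+R^22^{-2Lr^*}\big)
$$
with an absolute constant $C$. If $r>1/\nu$, then $\|g_x\|_\infty\le C_\psi R/(1-2^{1/\nu-r})$. If the basis is the Haar basis and $g$ has total variation at most $R$, the bound holds with $r=\nu=1$ for some $x$ with $\|g_x\|_\infty\le R$.
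\end{lemma}

\noindent{\bf Proof.} If $\nu>2$, H\"older's inequality gives {\bf (A3)} with parameters $(r,2,R)$. So we may assume that $\nu\le2$. Let $\alpha_{lk}$ be any numbers which dominate the absolute values of the coefficients and satisfy $\|\alpha_l\|_\nu\le R2^{-lr'}$. Keep the coefficients with $l<L$ and $\alpha_{lk}>\tau$. The levels $l\ge L$ contribute at most $2R^22^{-2Lr'}$ to the squared error.

Put $D=(R/\tau)^{2/(2r+1)}$ and $t_l=2^l/D$. Then $(\|\alpha_l\|_\nu/\tau)^\nu\le Dt_l^{-\nu r'}$, and $\nu r'\ge1/2$. At a level $l<L$, both the number $k_l$ of kept coefficients and the discarded energy divided by $\tau^2$ are therefore at most $D\min(t_l,t_l^{-1/2})$. The function $k\log(e^2N/k)$ increases on $(0,N]$, so (\ref{F}) gives
$$
F_{2^l}(k_l)\le2Dt_l\quad(t_l\le1),\qquad F_{2^l}(k_l)\le Dt_l^{-1/2}\log(e^2t_l^{3/2})\quad(t_l>1).
$$
The $t_l$ form a geometric progression with ratio 2. Hence these levels contribute at most $C\tau^2D$ in total, which is the first term of the bound.

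If $r>1/\nu$, the uniform bound follows from {\bf (A1)} and $\|x_l\|_\infty\le R2^{-lr'}$, with the original value of $\nu$. In the Haar case, let $\alpha_{lk}$ be $2^{-l/2}$ times the variation of $g$ on the interior of the support of $\psi_{lk}$. These numbers have the required properties, and the parent of a kept interval is also kept. So $g_x$ is obtained by averaging $g$ over the cells of a dyadic partition, and $\|g_x\|_\infty\le\|g\|_\infty\le R$. \hfill$\Box$

\begin{lemma}\label{lem:design}
Let $h$ be a fixed array with at most $\aleph$ nonzero components, and let $W$ and $\Phi$ be given by {\rm(\ref{W})} and {\rm(\ref{Phi})}. If $c_0$ is small enough, depending only on $C_\psi$, $\omin$ and $\omax$, then
$$
\EE\max_{|J|\le2q+s}\sum_{j\in J}\Phi(W_j)\le(\gamma/8)^2\|h\|^2+C\beta^2s^2\Lambda/m .
$$
\end{lemma}

\noindent{\bf Proof.} Until the last step, the constants $C$ do not depend on $c_0$. Put $H_i=\ip{\Psi_i}h$, $\eta^2=m^{-1}\sum H_i^2$ and $k=\min(2q+s,p)$. Then $s\le k\le Cs$, and $\EE\eta^2\le\omax\|h\|^2$ by {\bf (A5)}. The maximum is a convex function of $W$. By symmetrization, we may replace $W$ with
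$$
\widetilde W=\frac2{m\,\omax}\sum_i\varepsilon_iH_i\,\Pi_{L'}\Psi_i,
$$
where $\varepsilon_i$ are independent Rademacher variables. Condition on the covariates. We use Talagrand's inequality \cite{led}: a convex $\ell$-Lipschitz function $\varphi$ of $\varepsilon=(\varepsilon_i)$ satisfies
\begin{equation}\label{tal}
\EE\exp\big((\varphi-\EE\varphi)^2/(C\ell^2)\big)\le2
\end{equation}
with an absolute constant $C$.

Split $\widetilde W_j=y_j'+y_j''$ into the levels $l<L$ and $L\le l<L'$. The set $\calC$ is a product along this splitting, so $\Phi(\widetilde W_j)=\|y_j'\|^2+\Phi(y_j'')$. A part with no levels is zero and can be ignored.

By (\ref{sup}), both the mean and the Lipschitz constant of the convex function $\varepsilon\mapsto\|y_j'\|$ are at most $C\eta\sqrt{2^L/m}$. Inequalities (\ref{tal}) and (\ref{top}) and the choice (\ref{L}) of $L$ give
$$
\EE_\varepsilon\max_{|J|\le k}\sum_{j\in J}\|y_j'\|^2\le Cs\Lambda\,2^L\eta^2/m\le Cc_0\eta^2 .
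$$

Next, $\varphi_j=\Phi(y_j'')$ is a supremum of affine functions of $\varepsilon$. These may be indexed by the components $d$ with levels in $[L,L')$ and $\sum_l2^{l/2}\|d_l\|_\infty\le2\beta$. For such $d$, {\bf (A1)} gives $|\ip{\Psi_{ij}}d|\le C\beta$. So $\varphi_j$ is convex, with Lipschitz constant at most $C\beta\eta/\sqrt m$. Also,
$$
\EE_\varepsilon\varphi_j\le\EE_\varepsilon\|y_j''\|^2\le C2^{L'}\eta^2/m\le Cc_0\eta^2/s
$$
by (\ref{constr}). Apply the Cauchy--Schwarz inequality to the sum of the deviations $\varphi_j-\EE_\varepsilon\varphi_j$, and then (\ref{tal}) and (\ref{top}). This gives
$$
\EE_\varepsilon\max_{|J|\le k}\sum_{j\in J}\varphi_j\le Cc_0\eta^2+Cs\beta\eta\sqrt{\Lambda/m}\le Cc_0\eta^2+\frac{C\beta^2s^2\Lambda}{c_0\,m}.
$$
It remains to add the two bounds, take the expectation over the covariates, and choose $c_0$ so that $Cc_0\,\omax\le(\gamma/8)^2$. \hfill$\Box$

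\end{document}
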